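\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mres}[prop]{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{nota}[prop]{Notation}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\bRm}{\overline{\Rm}}
\newcommand{\bRic}{\overline{\Ric}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Singularities of Ricci Flows with Nilpotent Symmetry]{Singularities of Ricci Flows with Nilpotent Symmetry and Arbitrary Bundle Curvature}
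\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

Ricci flows with nilpotent symmetry arise as limits of collapsing solutions, and they underlie Lott's analysis of long time behavior in dimension three \cite{Lott}. With a view to dimension four, Gindi \cite{Gin} extended Lott's rigidity results for blowdown limits from abelian bundles to nilpotent bundles with zero curvature. These results start from an invariant flow that exists for all time. Over a circle this is automatic, by a theorem of Wood \cite{Wood} which extends \cite{LS,GS}. It is not automatic over a three dimensional base, which is the case of a four-manifold with a circle symmetry: there even product metrics develop singularities. One then needs what Perelman \cite{P1} needed in dimension three, a description of the flow near every point of large curvature.

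The obstacle is the bundle curvature $F$. If the group is abelian and $F=0$, the flow reduces to Ricci flow coupled with harmonic map flow. The maximum principle then bounds the derivative of the fiber metric, and the coupling disappears under blowup; see List \cite{List} and M\"uller \cite{Mul}, and Johne \cite{Joh} for surgery on List's system. For $F\neq0$ no local estimate of this kind can hold. Along the Hopf fibration of a shrinking round $S^3$, for instance, $|F|^2$ is comparable to the scalar curvature.

In this paper we show that the obstruction is topological. When the fibers are incompressible, they split off as a flat factor in \emph{every} blowup limit, in any dimension and for arbitrary bundle curvature (Theorem \ref{THMSPLIT}). Over a three dimensional base we then prove the analogue of Perelman's canonical neighborhood theorem (Theorem \ref{THMCAN}). In particular, we classify the singularity models of Ricci flows on closed four-manifolds with a circle symmetry whose orbits have infinite order in the fundamental group (Theorem \ref{THMFOUR}). No curvature condition is imposed on the initial metric, and no blowup rate is assumed.

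The main new ingredient is a decay estimate for the energy of a Killing field along the Ricci flow (Theorem \ref{THMENERGY}). It takes the place of the missing maximum principle for $F$.

\subsection{Summary of Results}

\subsubsection{Background and Notation}
We work with the following class of flows.

\begin{defn}\label{DEFINV}
An \emph{invariant Ricci flow of cohomogeneity $d$} consists of
\begin{itemize}
\item[1)] a Ricci flow $\bar g(t)$, $t\in[0,T)$, $T<\infty$, on a connected $n$-manifold $P$;
\item[2)] a connected Lie group $\GG$ of dimension $k=n-d$, with no nontrivial compact subgroup, which acts properly on $P$ by isometries of every $\bar g(t)$;
\item[3)] a group $\Gamma$ of isometries of every $\bar g(t)$ which normalizes $\GG$ and acts cocompactly on $P$.
\end{itemize}
\end{defn}

The action of $\GG$ is free, so $\pi:P\to M:=P/\GG$ is a principal bundle. The main example is a simply connected nilpotent group $\GG$ with $M$ closed and $\Gamma=\GG$. Twisted bundles, solvable groups and torus actions on closed manifolds are also included (Example \ref{EXINV}).

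We write $g(t)$ for the quotient metric on $M$. As in \cite{Gin}, $DG$ is the derivative of the fiber metric, $F$ is the bundle curvature and $[\,,]$ is the fiberwise Lie bracket. Barred curvatures are those of $\bar g$.

\subsubsection{Blowup Limits in Any Cohomogeneity}
Our first result says that the singularities of an invariant flow are those of a Ricci flow of dimension $d$ (Theorem \ref{THMSPLIT} and Corollary \ref{CORRED}).

\begin{thm}
Every smooth blowup limit of an invariant Ricci flow, complete or not, is locally the product of $\RR^k$ and a $d$-dimensional Ricci flow. The tensors $DG$, $F$ and $[\,,]$ vanish in the limit.
\end{thm}

For homogeneous flows, singularity models were described by B\"ohm \cite{Boh}, who showed that they are products of a compact Einstein space and a flat factor.

\subsubsection{Cohomogeneity Three}
When $d=3$, blowup limits exist along every sequence, and they can be listed (Theorem \ref{THMCAN}).

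\begin{thm}
Let $\bar g(t)$ be an invariant Ricci flow of cohomogeneity three, and let $|\bRm|(p_i,t_i)\to\infty$. After rescaling by $|\bRm|(p_i,t_i)$, a subsequence of the pointed flows converges smoothly to $\RR^k\times Z$, where $Z$ is a three dimensional $\kappa$-solution.
\end{thm}

This gives a pinching estimate of Hamilton--Ivey type on the total space (Corollary \ref{CORPINCH}). In dimension four we obtain (Theorem \ref{THMFOUR}):

\begin{mres}
Let $X$ be a closed four-manifold with a circle action whose orbits have infinite order in $\pi_1(X)$, for example any principal circle bundle over a closed aspherical three-manifold. Consider the Ricci flow of any invariant metric. At a finite time singularity, every sequence of points with curvature tending to infinity subconverges, after rescaling, to $\RR\times Z$. Here $Z$ is a shrinking round sphere, a shrinking round cylinder, the Bryant soliton, Perelman's ancient oval, or a finite quotient of one of these.
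\end{mres}

These theorems concern the first singular time. We do not construct a flow with surgery, and we prove nothing about long time behavior. We also do not treat circle actions whose orbits have finite order, for which the fibers need not split off (Remark \ref{RMKSHARP}).

We begin with the facts about heat kernels that we will need.

\section{Background: Invariant Flows and Heat Kernels}

\subsection{Invariant Ricci Flows}
Ricci flow preserves isometries, so the symmetry in Definition \ref{DEFINV} need only be checked at $t=0$.

\begin{example}\label{EXINV}\mbox{}
\begin{itemize}
\item[1)] Let $\GG$ be simply connected and nilpotent, or solvable. Take an invariant flow on a twisted principal $\GG$-bundle over a closed manifold, in the sense of \cite{LS,Wood}. Its universal cover satisfies Definition \ref{DEFINV}, with $\Gamma$ generated by $\GG$ and the deck group.
\item[2)] Let a torus $T^k$ act isometrically on a closed manifold $X$, and suppose that the orbit map is injective on $\pi_1(T^k)$. The action lifts to an action of $\GG=\RR^k$ on the universal cover $P$. This action is proper, because the cocompact subgroup $\mathbb Z^k$ acts faithfully by deck transformations. It commutes with the deck group $\Gamma$.
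\end{itemize}
\end{example}

For the rest of the paper we fix an invariant flow and a compact set $K\subset P$ with $\Gamma K=P$. By cocompactness, the flow is complete and has bounded geometry on compact time intervals. Constants may depend on the flow.

\begin{nota}
We write $\bar B(p,t,r)$ and $\bar d_t$ for balls and distances in $(P,\bar g(t))$, and $B(x,t,r)$ for balls in $(M,g(t))$. We set $\Box=\partial_t-\Delta$. Elements of the Lie algebra of $\GG$ are identified with the Killing fields they generate. We fix a basis $V_1,\dots,V_k$ and declare it orthonormal. For $a\in\GG$, we let $|a|$ be the distance from $a$ to the identity in the corresponding left invariant metric.
\end{nota}

Up to constant factors, $DG$ is the second fundamental form of the orbits and $F$ is O'Neill's integrability tensor. Both are components of the tensors $\nabla V_j$, and $[V_j,V_l]=\nabla_{V_j}V_l-\nabla_{V_l}V_j$. So at any point where the matrix $\bar g(V_j,V_l)$ and its inverse are bounded by a given constant,
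\begin{equation}\label{EQTENS}
|DG|+|F|+|[\,,]|\leq C\max_j|\nabla V_j|.
\end{equation}

\subsection{Conjugate Heat Kernels}
Let $(p,t)\in P\times(0,T)$. For $0<\tau\leq t$, write the conjugate heat kernel measure based at $(p,t)$, at time $t-\tau$, as
\[
d\nu_\tau=(4\pi\tau)^{-n/2}e^{-f}\,dV_{\bar g(t-\tau)},
\qquad\text{and set}\qquad
E=\bRic+\nabla^2f-\frac{\bar g}{2\tau}.
\]
Each $\nu_\tau$ is a probability measure, and $\nu_t$ lives at time $0$. We use the following known results.

\begin{lemma}\label{LEMHEAT}
There are positive constants $Y,C,\kappa$, independent of $(p,t)$, such that:
\begin{itemize}
\item[1)] If $w$ and its derivatives grow at most exponentially in space, then
$\frac{d}{d\tau}\int w\,d\nu_\tau=-\int\Box w\,d\nu_\tau$, and $\int w\,d\nu_\tau\to w(p,t)$ as $\tau\to0$.
\item[2)] $\int_0^t2\tau\int|E|^2d\nu_\tau\,d\tau\leq Y$.
\item[3)] There is a point $z\in P$ with $\nu_t(\{\bar d_0(z,\cdot)\geq r\})\leq Ce^{-r^2/C}$ for all $r>0$.
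\item[4)] $\bar R\geq-C$. If $r\leq1$ and $|\bRm|\leq r^{-2}$ on $\bar B(p,t,r)$, then this ball has volume at least $\kappa r^n$.
\end{itemize}
\end{lemma}

Part 2) is Perelman's entropy formula \cite[\S3, \S9]{P1}, together with the lower bound for $\mu(\bar g(0),\tau)$, $0<\tau\leq T$, given by bounded geometry. Part 3) is Bamler's concentration estimate around an $H_n$-center \cite[\S3]{Bam1}, which builds on Hein and Naber \cite{HN}. Part 4) is the maximum principle and Perelman's noncollapsing theorem \cite[\S4]{P1}. For the extension of these results to complete flows of bounded curvature, see \cite{CTY} and the appendix of \cite{Bam2}.

We also use the identity
\begin{equation}\label{EQGRAD}
\Box|\nabla u|^2=-2|\nabla^2u|^2\qquad\text{when }\Box u=0.
\end{equation}
It implies that the heat flow of a compactly supported function does not increase its Lipschitz constant.

\section{The Energy of a Killing Field}

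Throughout this section, $V$ is a vector field that is Killing for every $\bar g(t)$. It need not come from $\GG$. Since $\nabla^2V=\bRm*V$, the field and its derivatives grow at most exponentially on compact time intervals.

\begin{thm}\label{THMENERGY}
Let $0<\sigma<t<T$ and $L=\log(t/\sigma)$. For the conjugate heat kernel based at any point $(p,t)$,
\begin{equation}\label{EQENERGY}
2\int_0^\sigma\int_P|\nabla V|^2d\nu_\tau\,d\tau\ \leq\
\Big(\frac1L+\sqrt{\frac{2Y}{L}}\Big)\Big(\int_P|V|^4d\nu_t\Big)^{1/2}.
\end{equation}
\end{thm}

The point is that the rate of decay does not depend on $(p,t)$, however close this point is to a singularity. The proof rests on two lemmas. The first is Bamler's gradient bound for the heat kernel \cite[\S4]{Bam1}, transferred from one variable of the kernel to the other by the symmetry.

\begin{lemma}\label{LEMFISHER}
For $0<\tau\leq t$, we have $\ 2\tau\int(Vf)^2d\nu_\tau\leq|V|^2(p,t)$.
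\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(P)$, and let $u(s)$, $s\in[t-\tau,t]$, be the bounded solution of the heat equation with $u(t-\tau)=\psi$. By (\ref{EQGRAD}),
\[
\Box\big(u^2+2(s-t+\tau)|\nabla u|^2\big)\leq0.
\]
Hence $2\tau|\nabla u|^2(p,t)\leq\int\psi^2d\nu_\tau$. The flow of $V$ commutes with the heat flow, and $\Div V=0$. Therefore
\[
(Vu)(p,t)=\int V\psi\,d\nu_\tau=\int\psi\,Vf\,d\nu_\tau .
\]
Together these give
\[
\Big(\int\psi\,Vf\,d\nu_\tau\Big)^2\leq\frac{|V|^2(p,t)}{2\tau}\int\psi^2d\nu_\tau .
\]
Since $\psi$ is arbitrary, the lemma follows by duality.
\end{proof}

The second lemma is a weighted Bochner formula. Its consequences for gradient solitons are familiar; compare \cite{PW}.

\begin{lemma}\label{LEMBOCH}
For almost every $\tau$,
\[
\int(\bRic+\nabla^2f)(V,V)\,d\nu_\tau=\int\big(|\nabla V|^2+(Vf)^2\big)d\nu_\tau .
\]
\end{lemma}

\begin{proof}
Since $V$ is Killing, $\Div\nabla_VV=\bRic(V,V)-|\nabla V|^2$. Also $\nabla^2f(V,V)=VVf-\langle\nabla_VV,\nabla f\rangle$. It follows that
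\[
\Div\Big(e^{-f}\big(\nabla_VV+(Vf)V\big)\Big)
=e^{-f}\Big((\bRic+\nabla^2f)(V,V)-|\nabla V|^2-(Vf)^2\Big).
\]
The vector field on the left is integrable, by Lemma \ref{LEMFISHER} and Gaussian decay. The right side is integrable whenever $E\in L^2(\nu_\tau)$, which holds for almost every $\tau$. On a complete manifold its integral therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMENERGY}]
We have $\partial_t|V|^2=-2\bRic(V,V)$ and $\Delta|V|^2=2|\nabla V|^2-2\bRic(V,V)$. Thus
\begin{equation}\label{EQBOXV}
\Box|V|^2=-2|\nabla V|^2,\qquad\Box|V|^4\leq0.
\end{equation}
Set $I(\tau)=\int|V|^2d\nu_\tau$ and $A=(\int|V|^4d\nu_t)^{1/2}$. By Part 1) of Lemma \ref{LEMHEAT},
\[
I(0)=|V|^2(p,t),\qquad I'=2\int|\nabla V|^2d\nu_\tau,\qquad
I(\tau)\leq\Big(\int|V|^4d\nu_\tau\Big)^{1/2}\leq A.
\]
The left side of (\ref{EQENERGY}) is $I(\sigma)-I(0)$.

Multiply the identity of Lemma \ref{LEMBOCH} by $2\tau$ and apply Lemma \ref{LEMFISHER}. This gives
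\[
I(\tau)+2\tau\int E(V,V)\,d\nu_\tau\leq\tau I'(\tau)+I(0).
\]
By the Cauchy--Schwarz inequality,
\[
\frac{I(\tau)-I(0)}{\tau}\leq I'(\tau)+2A\Big(\int|E|^2d\nu_\tau\Big)^{1/2}.
\]
We integrate over $[\sigma,t]$. On the left we use that $I$ is nondecreasing, and on the right we use Part 2) of Lemma \ref{LEMHEAT}. The result is
\[
L\big(I(\sigma)-I(0)\big)\leq A+A\,Y^{1/2}\Big(\int_\sigma^t\frac{2\,d\tau}{\tau}\Big)^{1/2}=A+A\sqrt{2YL}.\qedhere
\]
\end{proof}

\section{Blowup Limits and the Splitting of the Fibers}

Let $p_i\in P$, $t_i\in[T/2,T)$ and $r_i\to0$. Set $x_i=\pi(p_i)$ and
\[
\bar g_i(s)=r_i^{-2}\bar g(t_i+r_i^2s),\qquad g_i(s)=r_i^{-2}g(t_i+r_i^2s).
\]

\begin{thm}\label{THMSPLIT}
Suppose that the pointed flows $(P,\bar g_i(s),p_i)$ converge smoothly to a Ricci flow on $U\times(-b,0]$. Here $0<b\leq\infty$, and $U$ is connected but need not be complete. Then the limit has $k$ linearly independent, time independent, parallel vector fields, which span the limit of the tangent spaces to the orbits. In particular, the limit is locally the product of $\RR^k$ and a $d$-dimensional Ricci flow.
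\end{thm}

For use in Section \ref{SECCAN}, we record what this says about the base.

\begin{cor}\label{CORRED}
There are constants $c_0,\kappa'>0$, independent of the sequence, with the following property. Suppose that $|\bRm|\leq r_i^{-2}$ on $\bar B(p_i,t_i,r_i)\times[t_i-r_i^2,t_i]$. Then along a subsequence:
\begin{itemize}
\item[1)] $r_i\big(|DG|+|F|+|[\,,]|\big)(p_i,t_i)\to0$.
\item[2)] On $B(x_i,t_i,c_0r_i)\times(-1,0]$, the metrics $g_i(s)$ converge smoothly to a $d$-dimensional Ricci flow $h(s)$. The limit ball has volume at least $\kappa'$ at $s=0$.
\item[3)] The functions $r_i^4|\bRm|^2$ and $r_i^2\bar R$ converge smoothly to $|\Rm_h|^2$ and $R_h$. In particular, $R_h\geq0$.
\end{itemize}
\end{cor}

Theorem \ref{THMENERGY} will show that the fields $V_j$ become parallel. We must also know that they do not tend to zero, and this is where the hypothesis on $\GG$ enters.

Call $(p,t)$ \emph{centered} if the point $z$ in Part 3) of Lemma \ref{LEMHEAT} can be chosen in $K$. Every point can be moved to a centered one by an element of $\Gamma$. Since $\Gamma$ normalizes $\GG$, this does not affect the statements above. We therefore assume that each $(p_i,t_i)$ is centered.

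\begin{lemma}\label{LEMORBIT}
There are $c,C>0$ such that the following hold at every centered point $(p,t)$:
\begin{itemize}
\item[1)] $|V_j|^4(p,t)\leq\int|V_j|^4d\nu_t\leq C$ for each $j$.
\item[2)] $\bar d_t(p,ap)\geq c\min\{1,|a|\}$ for all $a\in\GG$.
\item[3)] $|\sum_j\xi_jV_j|(p,t)\geq c|\xi|$ for all $\xi\in\RR^k$.
\end{itemize}
\end{lemma}

\begin{proof}
At time $0$, the fields $V_j$ grow at most exponentially in the distance from $K$, while the measures $\nu_t$ have uniformly Gaussian tails around $K$. Together with (\ref{EQBOXV}), this proves Part 1). Part 3) follows from Part 2) by letting $a$ tend to the identity.

Suppose that Part 2) fails. Then there are centered points $(q_i,s_i)$ and elements $a_i\neq e$ such that
\[
\bar d_{s_i}(q_i,a_iq_i)/m_i\to0,\qquad m_i:=\min\{1,|a_i|\}.
\]
Let $\nu^i$ be the conjugate heat kernel measure at time $0$ based at $(q_i,s_i)$. These measures are tight, so a subsequence converges weakly to a probability measure $\nu^\infty$.

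Let $\psi\in C_c^\infty(P)$. Its heat flow takes the values $\int\psi\,d\nu^i$ at $(q_i,s_i)$ and $\int\psi\circ a_i\,d\nu^i$ at $(a_iq_i,s_i)$. Its Lipschitz constant does not increase. Hence
\begin{equation}\label{EQINVMEAS}
\frac1{m_i}\int(\psi\circ a_i-\psi)\,d\nu^i\to0 .
\end{equation}
After passing to a further subsequence, there are three cases.

If $a_i$ leaves every compact set, then properness and tightness give $\int\psi\circ a_i\,d\nu^i\to0$. So $\int\psi\,d\nu^\infty=0$ for all $\psi$, which is impossible.

If $a_i\to a\neq e$, then $a$ preserves $\nu^\infty$.

If $a_i\to e$, write $a_i=\exp(\theta_iW_i)$, where $\theta_i\to0$ and the unit vectors $W_i$ converge to $W$. Then $\theta_i/m_i\to1$, and (\ref{EQINVMEAS}) gives $\int W\psi\,d\nu^\infty=0$ for all $\psi$. So the flow of $W$ preserves $\nu^\infty$.

In the last two cases the stabilizer of $\nu^\infty$ in $\GG$ is nontrivial. But this stabilizer is compact. Indeed, it is closed, and if $K'$ is a compact set with $\nu^\infty(K')>\frac12$, then each of its elements satisfies $aK'\cap K'\neq\emptyset$. This contradicts Definition \ref{DEFINV}.
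\end{proof}

\begin{proof}[Proof of Theorem \ref{THMSPLIT}]
Let $W_{j,i}=r_iV_j$. These fields are Killing for $\bar g_i(s)$, and their inner products with respect to $\bar g_i$ are those of the $V_j$ with respect to $\bar g$. By Lemma \ref{LEMORBIT}, their Gram matrices at $(p_i,0)$ are bounded and uniformly positive definite.

Fix $b'<b$, and let $K_i$ be the conjugate heat kernel of $\bar g_i$ based at $(p_i,0)$. We apply Theorem \ref{THMENERGY} with $\sigma=b'r_i^2$. Since $\log(t_i/\sigma)\to\infty$, Part 1) of Lemma \ref{LEMORBIT} gives
\[
\int_{-b'}^0\int_P|\nabla W_{j,i}|^2_{\bar g_i}\,K_i\,dV_{\bar g_i}\,ds\to0 .
\]
On any smooth, connected, precompact domain in $U$ containing the base point, $K_i$ dominates the Dirichlet conjugate heat kernel. The Dirichlet kernels converge to a positive function. Hence
\begin{equation}\label{EQLTWO}
\nabla W_{j,i}\to0\quad\text{in }L^2_{loc}\big(U\times(-b,0)\big).
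\end{equation}

The $1$-jet of a Killing field at the base point controls all its derivatives on compact subsets of $U$. The $1$-jets of the $W_{j,i}$ are bounded. Otherwise, dividing by their norms would produce a nonzero limit field that vanishes at the base point and is parallel by (\ref{EQLTWO}).

So a subsequence of the $W_{j,i}$ converges smoothly to time independent fields $W_j$. They are linearly independent, and they are parallel by (\ref{EQLTWO}). A parallel field lies in the kernel of the Ricci tensor, so the closed one-forms dual to the $W_j$ do not depend on time. The local de Rham splitting is therefore the same at all times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORRED}]
By noncollapsing and Shi's estimates, a subsequence of the flows $\bar g_i(s)$ converges smoothly on the open unit ball, for $s\in(-1,0]$. Let $\phi_i$ be the maps realizing the convergence. The injectivity radius of the limit at its base point is bounded below, independently of the sequence. The proof of Theorem \ref{THMSPLIT} applies, and Part 1) follows from (\ref{EQTENS}).

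For some $c_1>0$, independent of the sequence, the limit contains a product $\{|\xi|<c_1\}\times D$. Here $\xi$ parametrizes the flows of the $W_j$, and $D$ is the ball of radius $c_1$ about the base point in the leaf orthogonal to them. The maps
\[
\Phi_i(\xi,q)=\exp\Big(r_i\sum_j\xi_jV_j\Big)\phi_i(q)
\]
converge smoothly to this product chart. After decreasing $c_1$, they are embeddings for large $i$.

Let $D'\subset D$ be the concentric ball of radius $2c_0$, where $c_0\ll c_1$. We claim that $\pi\circ\phi_i$ is injective on $D'$. Suppose that $\phi_i(q')=a\phi_i(q)$ with $q,q'\in D'$. Then $\bar d_{t_i}(p_i,ap_i)\leq5c_0r_i$. By Part 2) of Lemma \ref{LEMORBIT}, $a=\exp(r_i\sum\xi_jV_j)$ with $|\xi|\leq6c_0/c$. If $c_0$ is small, then $|\xi|<c_1$, and the injectivity of $\Phi_i$ gives $q=q'$.

Thus $\pi\circ\phi_i$ embeds $D'$ in $M$. The pullback of $g_i(s)$ is obtained from $\bar g_i(s)$ by projecting orthogonally to the $W_{j,i}$, so it converges smoothly to the metric of the leaf. For large $i$ the image contains $B(x_i,t_i,c_0r_i)$. This proves Part 2). Part 3) follows from the product structure and the bound $\bar R\geq-C$.
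\end{proof}

\section{Background: Three Dimensional Ricci Flows}

\subsection{$\kappa$-Solutions and Necks}
A three dimensional \emph{$\kappa$-solution} is a complete, nonflat Ricci flow on $(-\infty,0]$ with bounded nonnegative sectional curvature which is $\kappa$-noncollapsed at all scales. We call a flow a $\kappa$-solution if this holds for some $\kappa>0$.

For fixed $\kappa$, the pointed $\kappa$-solutions with $|\Rm|=1$ at the base point form a compact set \cite[\S11.7]{P1}. By Brendle \cite{Bre} and Brendle, Daskalopoulos and \v{S}e\v{s}um \cite{BDS}, each $\kappa$-solution is a finite quotient of a shrinking sphere, a shrinking cylinder, the Bryant soliton or Perelman's oval. In particular, its fundamental group is finite.

An \emph{$\eps$-neck} is a region which, after rescaling by the scalar curvature at its center, is $\eps$-close in $C^{[1/\eps]}$ to the standard cylinder $S^2\times(-\eps^{-1},\eps^{-1})$. We need two known facts about necks.

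\begin{lemma}\label{LEMNECK}
There is $\eps_1>0$ such that the following hold for a Riemannian three-manifold $Z$ of nonnegative sectional curvature.
\begin{itemize}
\item[1)] There is no unit speed minimizing geodesic $\gamma:[0,r_*)\to Z$, $r_*<\infty$, with all of these properties:
\begin{itemize}
\item[a)] $R(\gamma(\sigma))\to\infty$ as $\sigma\to r_*$;
\item[b)] for $\sigma$ near $r_*$, the point $\gamma(\sigma)$ is the center of an $\eps_1$-neck;
\item[c)] for some fixed $c>0$ and $\sigma$ near $r_*$, the ball of radius $r=cR(\gamma(\sigma))^{-1/2}$ about $\gamma(\sigma)$ is the final slice of a Ricci flow of duration $r^2$ with sectional curvatures in $[0,r^{-2}]$.
\end{itemize}
\item[2)] If $Z$ is complete and noncompact, it does not contain $\eps_1$-necks of arbitrarily large curvature.
\end{itemize}
\end{lemma}

Part 1) is Perelman's cone argument \cite[\S12.1, Claim 2]{P1}, written out in \cite[\S52]{KL} and \cite[Chapter 10]{MT}. The necks close up at a point whose tangent cone is not flat, which contradicts Hamilton's strong maximum principle. For Part 2), see \cite[\S2]{CZ}.

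\subsection{Pinching}
Let $\lambda\leq\lambda_2\leq\lambda_3$ be the eigenvalues of the curvature operator of a three dimensional metric, normalized so that their sum is $R$. The next computation is the one behind the Hamilton--Ivey estimate. We will iterate it in the manner of Chen \cite{Chen}.

\begin{lemma}\label{LEMHI}
Let $m\geq1$. Consider a three dimensional Ricci flow on a backward parabolic neighborhood of $(o,0)$, and suppose that $R+m\lambda$ attains its minimum at $(o,0)$. If $\lambda<0$ there, then $R+(m-1)\lambda<0$ there.
\end{lemma}

\begin{proof}
Set $X=-\lambda>0$ and $S=\lambda_2+\lambda_3=R+X$ at $(o,0)$. Suppose that $R+(m-1)\lambda\geq0$, which means that $S\geq mX$. Hamilton's ODE is $\dot\lambda=\lambda^2+\lambda_2\lambda_3$, together with its permutations. It gives
\[
\dot R+m\dot\lambda=(m+1)X^2-XS+S^2+(m-1)\lambda_2\lambda_3 .
\]
Since $-X\leq\lambda_2\leq S/2$, we have $\lambda_2\lambda_3\geq-X(S+X)$. Hence
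\[
\dot R+m\dot\lambda\geq2X^2+S(S-mX)>0 .
\]
The function $R+m\lambda$ is concave in the curvature operator, so this contradicts the maximum principle.
\end{proof}

\section{Canonical Neighborhoods in Cohomogeneity Three}\label{SECCAN}

In this section $d=3$. We regard $Q:=|\bRm|$ as a function on $M\times[0,T)$.

\begin{thm}\label{THMCAN}
Let $Q_i=|\bRm|(p_i,t_i)\to\infty$. Then a subsequence of the pointed flows $(P,Q_i\bar g(t_i+s/Q_i),p_i)$ converges smoothly, for $s\in(-\infty,0]$, to $\RR^k\times Z$, where $Z$ is a three dimensional $\kappa$-solution. The rescaled quotient metrics on $M$ converge to $Z$.
\end{thm}

\begin{cor}\label{CORPINCH}
There is a constant $C$ with $|\bRm|\leq C(|\bar R|+1)$ on $P\times[0,T)$. For every $\delta>0$ there is $C_\delta$ such that
\[
\bRm\geq-\delta|\bar R|-C_\delta,\qquad
|DG|^2+|F|^2+|[\,,]|^2\leq\delta|\bar R|+C_\delta .
\]
In particular, the flow extends past $T$ if its scalar curvature is bounded.
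\end{cor}

The proof follows the plan of Perelman's argument \cite[\S12.1]{P1}, with two differences. The metrics $g(t)$ do not form a Ricci flow, so results about Ricci flow are applied only to the limits supplied by Corollary \ref{CORRED}. Also, no Hamilton--Ivey estimate is available in advance, so we prove the nonnegativity of the curvature within the induction.

We may assume that $M$ is orientable, by pulling the bundle back to the orientation cover. The limits for the original flow are then quotients of order at most two. Fix $\kappa'$ as in Corollary \ref{CORRED}.

\begin{defn}
A point $(x,t)$ with $q=Q(x,t)>0$ is \emph{$\eps$-good} if there is a pointed $\kappa'$-solution $(Z,h(s),o)$ with $|\Rm_h|(o,0)=1$, and an embedding $\phi:B_h(o,0,\eps^{-1})\to M$ with $\phi(o)=x$, such that
\[
q\,\phi^*g(t+s/q)\qquad\text{and}\qquad q^{-1}Q(\phi(\cdot),t+s/q)
\]
are $\eps$-close to $h(s)$ and $|\Rm_h|$ in $C^{[1/\eps]}$, on $B_h(o,0,\eps^{-1})\times[-\eps^{-1},0]$.
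\end{defn}

There is a constant $\eta$ such that, for all sufficiently small $\eps$, every $\eps$-good point $(x,t)$ has the following properties. Here $R_g$ and $\lambda$ refer to $g(t)$.
\begin{itemize}
\item[(G1)] $|\nabla Q|\leq\eta Q^{3/2}$, $\ |\partial_tQ|\leq\eta Q^2$, $\ R_g\geq Q/\eta\ $ and $\ \lambda\geq-R_g$.
\item[(G2)] If $x$ is the midpoint of a minimizing segment of length $\eps^{-1}Q^{-1/2}$, then $x$ is the center of an $\frac{\eps_1}{2}$-neck.
\item[(G3)] Either $M$ has diameter at most $\eta Q^{-1/2}$, or there is an $\frac{\eps_1}{2}$-neck of scalar curvature at least $Q/\eta$ centered within distance $\eta Q^{-1/2}$ of $x$.
\end{itemize}
All three follow from the compactness of the set of $\kappa'$-solutions. For (G2), one uses that an orientable $\kappa$-solution containing a line is a round cylinder. For (G3), one uses that every noncompact orientable $\kappa$-solution contains $\frac{\eps_1}{4}$-necks \cite[\S11.8]{P1}.

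\begin{prop}\label{PROPGOOD}
For every small $\eps>0$ there is $Q_0$ such that every point with $Q\geq Q_0$ is $\eps$-good.
\end{prop}

\begin{proof}
Suppose not, and let $T_i\uparrow T$. Among the points with $t\leq T_i$ that are not $\eps$-good, choose $(x_i,t_i)$ so that $Q_i:=Q(x_i,t_i)$ exceeds half the supremum of $Q$. Then $Q_i\to\infty$ and $t_i\to T$. Moreover,
\begin{equation}\label{EQIND}
\text{every point with $t\leq t_i$ and $Q\geq2Q_i$ is $\eps$-good.}
\end{equation}
We will show that $(M,Q_ig(t_i+s/Q_i),x_i)$ subconverges to a $\kappa'$-solution. We pass to subsequences without comment.

\medskip
\emph{Step 1: Local limits.} By (\ref{EQIND}) and (G1), on the set where $t\leq t_i$ and $Q\geq2Q_i$, the function $Q^{-1/2}$ is $\eta$-Lipschitz in space and $Q^{-1}$ is $\eta$-Lipschitz in time. So there is $c_2>0$ such that, for $T/2\leq s\leq t_i$ and $q=\max\{Q(y,s),Q_i\}$,
\begin{equation}\label{EQLOCAL}
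Q\leq8q\quad\text{on}\quad B(y,s,c_2q^{-1/2})\times[s-c_2^2/q,s].
\end{equation}
The same bound holds on the corresponding parabolic ball in $P$.

Corollary \ref{CORRED} therefore applies to any sequence $(y_i,s_i)$ with $T/2\leq s_i\leq t_i$. After rescaling by $q_i=\max\{Q(y_i,s_i),Q_i\}$, the metrics $g$ subconverge to a three dimensional Ricci flow with $R\geq0$, on a parabolic ball of fixed size. We call this a \emph{local limit}.

It follows that wherever $Q/Q_i$ stays bounded, the rescaled quotient metrics have uniform injectivity radius and derivative bounds. The usual compactness theorems apply there. Any limit is a Ricci flow, and the norm of its curvature is the limit of $Q/Q_i$.

\medskip
\emph{Step 2: Every local limit has nonnegative curvature.} We first treat scales much smaller than $Q_i^{-1/2}$. Let
\[
\theta=\lim_{N\to\infty}\ \limsup_{i\to\infty}\ \sup\{-\lambda/R_g\ :\ t\leq t_i,\ Q\geq NQ_i\},
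\]
where the supremum of the empty set is $-\infty$. By (G1), $\theta\leq1$.

Suppose that $\theta>0$. Choose points $(y_i,s_i)$ at which $Q/Q_i\to\infty$ and $-\lambda/R_g\to\theta$, and form the local limit. Near its base point we have $R>0$, and the nearby points are also limits of points with $Q/Q_i\to\infty$. Hence $R+\lambda/\theta\geq0$ near the base point, with equality at it. At that point $\lambda<0$ and $R+(\theta^{-1}-1)\lambda=-\lambda>0$. This contradicts Lemma \ref{LEMHI}. So $\theta\leq0$.

Next we show, by induction on the integer $m\geq0$, that
\[
\alpha_m:=\liminf_{i\to\infty}\ \inf_{M\times[0,t_i]}\frac{R_g+m\lambda}{Q_i}\geq0 .
\]
Suppose that $\alpha_m<0$, and choose points $(y_i,s_i)$ realizing this lower limit. Then $s_i\to T$, since the curvature of $g$ is bounded on compact time intervals. Also $Q(y_i,s_i)/Q_i$ is bounded. Otherwise (G1) and $\theta\leq0$ would give $R_g+m\lambda>0$ along a subsequence.

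We can therefore form a local limit at scale $Q_i^{-1/2}$. On it, $R+m\lambda$ attains the negative minimum $\alpha_m$ at the base point. For $m=0$, this contradicts $R\geq0$. For $m\geq1$, we have $\lambda<0$ at the base point, while $R+(m-1)\lambda\geq0$ by induction. This contradicts Lemma \ref{LEMHI}.

Letting $m\to\infty$ shows that $\lambda\geq0$ on local limits with $q_i/Q_i$ bounded. On the other local limits, $\lambda\geq0$ follows from $\theta\leq0$ where the curvature is nonzero, and is trivial elsewhere.

\medskip
\emph{Step 3: Bounded curvature at bounded distance.} We claim that for each $A$ there is $C(A)$ such that, for large $i$ and $T/2\leq s\leq t_i$,
\begin{equation}\label{EQBCBD}
Q(y,s)\leq AQ_i\quad\Longrightarrow\quad Q(\cdot,s)\leq C(A)Q_i\ \text{ on }B(y,s,AQ_i^{-1/2}).
\end{equation}
Suppose that this fails along points $(y_i,s_i)$, and rescale by $Q_i$. Along a subsequence there is a radius $r_*$ with two properties. The function $Q/Q_i$ stays bounded on every ball about $y_i$ of radius less than $r_*$, and there are points $z_i$ at distance tending to $r_*$ at which $Q/Q_i\to\infty$. By (\ref{EQLOCAL}), $r_*>0$.

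The balls of radius $r_*$ converge to an incomplete manifold $Z'$, which has nonnegative curvature by Step 2. Minimizing geodesics from $y_i$ to $z_i$ converge to a minimizing geodesic $\gamma:[0,r_*)\to Z'$. By (\ref{EQLOCAL}), the curvature at $\gamma(\sigma)$ tends to infinity as $\sigma\to r_*$.

Fix $\sigma$ close to $r_*$. The points approximating $\gamma(\sigma)$ are $\eps$-good, by (\ref{EQIND}). On the balls of radius $\frac12\eps^{-1}Q^{-1/2}$ about them, $Q/Q_i$ stays bounded, so these balls do not contain $z_i$. They do not contain $y_i$ either, because they are small. By (G2), the approximating points are centers of $\frac{\eps_1}{2}$-necks. These necks lie in the ball of radius $r_*$, so $\gamma(\sigma)$ is the center of an $\eps_1$-neck in $Z'$.

Finally, the local limits at these points supply the backward flows in property c) of Lemma \ref{LEMNECK}. This contradicts Part 1) of that lemma and proves (\ref{EQBCBD}).

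\medskip
\emph{Step 4: The final time slice.} By Steps 1--3, $(M,Q_ig(t_i),x_i)$ converges to a complete manifold $(Z,h(0),o)$ of nonnegative curvature, with $|\Rm|(o)=1$.

The curvature of $h(0)$ is bounded. Otherwise $Z$ would be noncompact, and (\ref{EQIND}) and (G3) would produce $\eps_1$-necks of arbitrarily large curvature, contrary to Part 2) of Lemma \ref{LEMNECK}. By Step 1, the convergence extends backward for a definite time, and the unit balls of $h(0)$ have volume at least some $v>0$.

\medskip
\emph{Step 5: The limit is ancient.} Suppose that the convergence extends to a complete flow $h(s)$ on $Z\times(-b,0]$, $b<\infty$, with bounded curvature on compact time intervals. We bound its curvature uniformly. In this step, constants depend only on $h(0)$, the function $C(A)$, $\eta$ and an upper bound for $b$.

By Step 2, $h(s)$ has nonnegative curvature. Hamilton's Harnack inequality \cite{Ham1} gives $R\leq C/(s+b)$. His distance distortion estimate \cite[\S17]{Ham2} then gives
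\[
d_{h(0)}\leq d_{h(s)}\leq d_{h(0)}+C.
\]
Let $y\in Z$, and let $B$ be the unit ball of $h(0)$ about $y$. By the Bishop--Gromov inequality,
\[
\int_B\exp\Big(\int_s^0R\,ds'\Big)dV_{h(0)}=\vol_{h(s)}B\leq\vol_{h(s)}B_{h(s)}(y,1+C)\leq C.
\]
We let $s\to-b$. Since $\vol_{h(0)}B\geq v$, there is a point $y'\in B$ with $\int_{-b}^0R(y',s)\,ds\leq C$.

By (\ref{EQIND}) and (G1), we have $|\partial_s\log|\Rm||\leq\eta|\Rm|\leq CR$ wherever $|\Rm|>2$. Integrating in time shows that $|\Rm|(y',s)\leq C$ for all $s\in(-b,0]$. Since $d_{h(s)}(y,y')\leq1+C$, the estimate (\ref{EQBCBD}) now gives $|\Rm|(y,s)\leq C$, uniformly in $y$ and $s$.

By Step 1, the convergence extends past $-b$ by a definite amount. Repeating this and taking a diagonal subsequence, we obtain an ancient flow $h(s)$. Its curvature is bounded, since $\partial_sR\geq0$ by the Harnack inequality. It is $\kappa'$-noncollapsed at every scale $r$, by Corollary \ref{CORRED} applied with $r_i=rQ_i^{-1/2}$. Thus it is a $\kappa'$-solution. Since $Q/Q_i$ converges smoothly to $|\Rm_h|>0$, the point $(x_i,t_i)$ is $\eps$-good for large $i$. This is a contradiction.
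\end{proof}

\begin{proof}[Proof of Theorem \ref{THMCAN}]
We may assume that the points $(p_i,t_i)$ are centered. By Proposition \ref{PROPGOOD} and the compactness of the set of $\kappa'$-solutions, the rescaled quotient metrics subconverge to a $\kappa'$-solution $Z$. Moreover, $Q/Q_i$ stays bounded at bounded rescaled distances and times. By noncollapsing, the rescaled flows on $P$ subconverge to a complete ancient flow $P_\infty$, and the projections $\pi$ converge to a Riemannian submersion $P_\infty\to Z$.

By Theorem \ref{THMSPLIT}, $P_\infty$ has $k$ parallel vector fields, which generate an action of $\RR^k$. By Part 2) of Lemma \ref{LEMORBIT}, an element of $\GG$ that moves $p_i$ a distance $O(Q_i^{-1/2})$ has size $O(Q_i^{-1/2})$. So the fibers of the submersion are the $\RR^k$-orbits. The same estimate shows that the action is free and proper.

Thus $P_\infty\to Z$ is a principal $\RR^k$-bundle with a flat connection. Its holonomy is a homomorphism from the finite group $\pi_1(Z)$ to $\RR^k$, and so is trivial. Hence $P_\infty=\RR^k\times Z$.
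\end{proof}

\begin{proof}[Proof of Corollary \ref{CORPINCH}]
The flow $\RR^k\times Z$ has nonnegative curvature operator and positive scalar curvature. So the two estimates for $\bRm$ follow from Theorem \ref{THMCAN} by contradiction.

Let $\Theta=|DG|^2+|F|^2+|[\,,]|^2$, and suppose that $\Theta_i:=\Theta(p_i,t_i)\geq\delta|\bar R|(p_i,t_i)+i$. Then $t_i\to T$ and $Q(p_i,t_i)\leq C\Theta_i$. By Proposition \ref{PROPGOOD}, the estimate (\ref{EQLOCAL}) holds with a fixed constant in place of $Q_i$. So Corollary \ref{CORRED} applies with $r_i=c\Theta_i^{-1/2}$, for some fixed $c>0$. Part 1) of that corollary gives $r_i^2\Theta_i\to0$, which is absurd.
\end{proof}

\section{Blowup Limits: Four Dimensional Case}

We now return from the universal cover to a closed four-manifold.

\begin{thm}\label{THMFOUR}
Let $X$ be a closed, connected four-manifold with a circle action whose orbits have infinite order in $\pi_1(X)$. Let $\bar g(t)$, $t\in[0,T)$, $T<\infty$, be a Ricci flow on $X$ with invariant initial metric. If $Q_i=|\bRm|(p_i,t_i)\to\infty$, then a subsequence of $(X,Q_i\bar g(t_i+s/Q_i),p_i)$ converges smoothly to $\RR\times Z$, where $Z$ is a three dimensional $\kappa$-solution. The $\RR$-factor is tangent to the limit of the orbits. The estimates for $\bRm$ in Corollary \ref{CORPINCH} hold on $X$.
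\end{thm}

\begin{proof}
By Example \ref{EXINV}, the universal cover $P$ is an invariant flow of cohomogeneity three, with $\GG=\RR$ and with $\Gamma$ the deck group. Choose centered lifts $\tilde p_i$ of $p_i$. By Theorem \ref{THMCAN}, the rescaled flows on $P$ subconverge to $\RR\times\tilde Z$, for a $\kappa$-solution $\tilde Z$.

The flow on $X$ is also noncollapsed. So the rescaled flows on $X$ subconverge to $(\RR\times\tilde Z)/H$, where $H$ acts freely. The elements of $H$ are limits of deck transformations $\gamma_i$ with $\bar d_{t_i}(\tilde p_i,\gamma_i\tilde p_i)=O(Q_i^{-1/2})$.

We claim that $H$ is finite. As in the proof of Lemma \ref{LEMORBIT}, we may assume that the conjugate heat kernel measures at time $0$ converge to a probability measure $\nu^\infty$. The deck group acts properly, so the first two cases of that proof apply to any such sequence $\gamma_i$. They show that, along a subsequence, $\gamma_i$ is constant and preserves $\nu^\infty$. The stabilizer of $\nu^\infty$ in $\Gamma$ is compact and discrete, hence finite, and its order bounds that of $H$.

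Since $\Gamma$ commutes with $\GG$, the group $H$ preserves the parallel field along the $\RR$-factor. So it acts on that factor by translations, and these are trivial because $H$ is finite. The limit is therefore $\RR\times Z$, where $Z=\tilde Z/H$ is a $\kappa$-solution. The curvature estimates descend from $P$.
\end{proof}

\begin{rmk}
For a principal circle bundle over an aspherical three-manifold, the homotopy exact sequence shows that the fiber has infinite order. Theorem \ref{THMFOUR} and the classification in \cite{Bre,BDS} then give the Main Result of the introduction.
\end{rmk}

\begin{rmk}\label{RMKSHARP}
The hypothesis on the orbits cannot be dropped. Let the circle act on $S^3\times S^1$ by the Hopf action on the first factor, and take a product metric with $S^3$ round. The orbits are contractible. They shrink at the same rate as the sphere, they do not become parallel in the blowup limit, and $|F|^2$ is a fixed positive multiple of $\bar R$. Theorem \ref{THMENERGY} still holds for this flow. What fails is the lower bound for the length of the Killing field in Lemma \ref{LEMORBIT}.
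\end{rmk}

\end{document}
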